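# Hole stripes and a chiral hole crystal in the two-dimensional *t–J*–Holstein model with all breathing modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional *t–J* model with a quantum oxygen breathing mode on every bond and no cutoff on the phonon number. At strong coupling and small exchange we prove that the holes self-localize into diagonal stripes at doping near 1/3, and into a chiral $\sqrt5\times\sqrt5$ crystal at doping near 1/5. The order is long ranged, holds in the ground state and at low temperature, and requires no restriction on the ratio of phonon frequency to hopping. In the stripe phase the nearest-neighbor correlation of the remaining spins approaches $\frac14-\ln2$, which is stronger than in the undoped antiferromagnet.

---

Whether lattice vibrations can organize the holes of a doped antiferromagnet into stripes is a long-standing question. Dobry *et al.* [1] found a checkerboard instability in the *t–J* model coupled to a single $(\pi,\pi)$ breathing mode. Poilblanc, Sakai, Scalapino and Hanke [2] diagonalized the model with two modes on 20 sites and with all modes on a $2\times2$ cluster. They observed self-localization of the holes together with stronger antiferromagnetic correlations, and proposed that dynamic phonons may stabilize stripes. Stripes were later seen numerically on $4\times4$ *t–J* clusters [3] and in a spin-fermion model with classical phonons, where breathing modes make them diagonal [4]. Closest to the present work, Ghosh and Yarlagadda [5] found diagonal stripes at filling 1/3 by simulating a perturbative effective Hamiltonian for hard-core bosons with cooperative breathing modes.

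These calculations do not establish long-range order in the electron-phonon Hamiltonian itself. The published rigorous results we know concern checkerboard order in extended Holstein–Hubbard models [6], or the Falicov–Kimball model with its static ions, where the two patterns found below also occur [7]. Quantum Pirogov–Sinai theory [8] reaches zero temperature when there are finitely many reference states, whereas here each charge pattern carries an extensively degenerate spin system. The quantum Peierls argument of Yin and Lucas [9] allows gapless systems, but erases a domain by applying a symmetry inside it. A domain of one stripe orientation cannot be turned into the other in this way.

In the following we prove the stripe proposal of Ref. [2] at strong coupling. We first extract a classical hole energy by a controlled unitary transformation, then find its minimizers, and finally show that their order survives all quantum and thermal fluctuations.

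We work on a periodic lattice of $N=L^2$ sites, with

$$
\begin{aligned}
H={}&-t\sum_{\langle ij\rangle,\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+JM-\mu\sum_i n_i
+\sum_b\big[\Omega\,a_b^\dagger a_b+\gamma(a_b+a_b^\dagger)\nabla_bn\big],\\
M={}&\sum_{\langle ij\rangle}\big[\mathbf S_i\cdot\mathbf S_j-\tfrac14(1-n_i)(1-n_j)\big].
\end{aligned}\tag{1}
$$

Here $\tilde c^\dagger$ creates an electron on an empty site, $n_i$ is the **hole** number, and $\nabla_bn=n_i-n_j$ for the bond $b$ from $i$ to its right or upper neighbor $j$. This is the full Hamiltonian of Ref. [2], whose coupling is $\lambda_0=\sqrt8\,\gamma$. We take $t>0$ and put

$$u=2\gamma^2/\Omega,\qquad \Delta=t^2/u,\qquad \mu=-2u-\nu\Delta .$$

Brackets denote the Gibbs state at temperature $T=1/\beta$. At $T=0$ this is the equal mixture of the ground states.

For $p=3$ or $5$, a *pattern* is one of the $2p$ configurations with holes exactly on

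$$i_x\pm\tfrac{p-1}2\,i_y\equiv{\rm const}\pmod p .$$

For $p=3$ these are diagonal stripes. For $p=5$ they are knight's-move lattices of either chirality. A bar denotes the average over the $2p$ patterns.

**Theorem.** *Let $p=3$ and $\frac5{21}<\nu<\frac7{15}$, or $p=5$ and $\frac7{15}<\nu<\frac45$. For every $\delta>0$ there is $c>0$ with the following property. Suppose that*

$$t\le cu,\qquad 0<\Omega\le \frac{cu}{\ln(u/t)},\qquad 0\le J\le c\Delta,\qquad 0\le T\le c\Delta ,\tag{2}$$

*and that $L$ is any multiple of a fixed integer $L_0$.*

*(i) For any sites $i_1,\dots,i_k$, however far apart,*

$$\big|\langle n_{i_1}\cdots n_{i_k}\rangle-\overline{n_{i_1}\cdots n_{i_k}}\,\big|\le k\delta .$$

*(ii) Let $p=3$ and fix $J/\Delta\in(0,c]$. Once $t/u$, $(\Omega/u)\ln(u/t)$, $T/\Delta$ and $1/L$ are small enough, nearest neighbors satisfy*

$$\left|\frac{\langle\mathbf S_i\cdot\mathbf S_j\rangle}{\langle(1-n_i)(1-n_j)\rangle}-\Big(\frac14-\ln2\Big)\right|\le\delta .$$

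By (i), the hole density is within $\delta$ of $1/p$. The structure factor $S_c(\mathbf q)=\langle|\sum_j e^{i\mathbf q\cdot j}n_j|^2\rangle$ has Bragg peaks:

$$\Big|\frac{S_c(\mathbf q)}{N^2}-\frac1{2p^2}\Big|\le2\delta\quad\text{at}\quad \mathbf q=\frac{2\pi}p\Big(1,\pm\frac{p-1}2\Big).$$

The four-point functions show that the stripe orientation, or the chirality, is also long-range ordered. The value in (ii) is $-0.443$. In the undoped model the same quantity cannot fall below $-3/8$ [10], because a spin coupled to four others has energy at least $-3/2$.

Throughout the proof, $C$ and $c_1$ denote positive constants that depend only on $\nu$ and may change from line to line.

Our first step is to eliminate the hopping. Let $m_i$ be the number of holes adjacent to $i$, let $K=\Omega\sum_b a_b^\dagger a_b$, and let $K_{\rm loc}$ be the part of $K$ within distance 100 of the bond under consideration.

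**Lemma 1.** *For $t/u$ and $\Omega/u$ small and $J\le\Delta$, $H$ is unitarily equivalent to $K+\Phi+JM+\sum_b\tilde w_b$, where*

$$\Phi=u\sum_{\langle ij\rangle}n_in_j-\Delta\sum_{j}\sum_{i\sim j}\frac{n_i(1-n_j)}{4-m_i+m_j}+\nu\Delta\sum_in_i .\tag{3}$$

*Each $\tilde w_b$ is bounded, acts within distance 100 of $b$, and satisfies*

$$\pm\tilde w_b\le\eta(\Delta+K_{\rm loc}),\qquad \eta=C\Big[\sqrt{t/u}+\sqrt{\Omega/u}+\frac ut\,e^{-c_1u/\Omega}\Big].\tag{4}$$

*The unitary changes $n_i$ and $\mathbf S_i$ by at most $Ct/u$ in norm. The construction is invariant under translations by $32\mathbb Z^2$ and under the reflection $i_x\to-1-i_x$.*

Under (2), $\eta\to0$ as $c\to0$.

*Proof.* Put $\alpha=\gamma/\Omega$, so that $\alpha^2\Omega=u/2$. The Lang–Firsov transformation [11], $\exp[\alpha\sum_b\nabla_bn\,(a_b^\dagger-a_b)]$, commutes with $n_i$ and $\mathbf S_i$. It turns $H$ into

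$$H_0+\sum_eh_e+JM+\nu\Delta\sum_i n_i,\qquad H_0=K+u\sum_{\langle ij\rangle}n_in_j .$$

The index $e=(i,j)$ runs over ordered neighbors, and

$$h_e=-t\sum_\sigma\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}X_e,\qquad X_e=\exp\Big[\alpha\sum_bd_b(a_b^\dagger-a_b)\Big]$$

moves a hole from $i$ to $j$. The integer vector $d$ is the resulting change of $\nabla n$. It has $|d|^2=10$ and is different for different $e$. We write $h_b$ for the sum over the two orientations of $b$, and use the same convention for $Y$ and $r$ below.

A hop changes the repulsion by $u(m_j-1-m_i)\ge-3u$. Also $X_e^\dagger KX_e=K+5u+y_e$, where $y_e=\alpha\Omega\sum_bd_b(a_b+a_b^\dagger)$. Hence

$$[H_0,h_e]=h_e(\omega_e+y_e),\qquad\omega_e=u(4-m_i+m_j),\qquad y_e^2\le20u(K_{\rm loc}+\Omega).\tag{5}$$

Whenever the hop is possible, $\omega_e\ge2u$.

Let $P_\theta$ project on $K_{\rm loc}\le\theta u$. We need a Franck–Condon bound for a displacement $X$ by $\alpha d$, with $d\neq0$ an integer vector:

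$$\|P_{\theta'}XP_\theta\|\le Ce^{-c_1u/\Omega}\quad\text{if}\quad\sqrt\theta+\sqrt{\theta'}<|d|/\sqrt2 .\tag{6}$$

We use it only for $\theta\le0.01$, with either $\theta'\le0.01$, or $\theta'=4.01$ and $|d|^2=10$.

To prove it, let $\xi=\sum_b d_b(a_b+a_b^\dagger)/|d|$. Then $\|\xi^kP_\theta\|\le[4(\theta u/\Omega+k)]^{k/2}$. Take $k=\lfloor\rho u/\Omega\rfloor$ with a fixed $\rho>0$. By Markov's inequality, states in the range of $P_\theta$ lie in $|\xi|<2[(\theta+2\rho)u/\Omega]^{1/2}$, up to a norm error $[(\theta+\rho)/(\theta+2\rho)]^{k/2}$. The operator $X$ shifts $\xi$ by $|d|(2u/\Omega)^{1/2}$. For small $\rho$ the shifted window misses the window of $P_{\theta'}$, which gives (6).

We now construct a Schrieffer–Wolff generator with an energy filter, as in quasi-adiabatic continuation [12]. Fix a smooth, real, even function $\chi$ that equals 1 near zero and vanishes outside $(-1,1)$. Put $f(\omega)=[1-\chi(\omega/u)]/\omega$, write $f(\omega)=\int\hat f(s)e^{is\omega}ds$, and define

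$$Y_e=\int ds\,\hat f(s)\,e^{isH_0}h_ee^{-isH_0}.$$

Define $r_e$ in the same way with $\chi(\omega/u)$ in place of $f$. Since $f,f',f''\in L^2$, scaling gives $\int|\hat f|\le C/u$ and $\int|s\hat f|\le C/u^2$.

The terms of $H_0$ commute with each other, so $Y_b$ and $r_b$ act only on $b$ and on the sites and bonds adjacent to it. Moreover $Y_b^\dagger=-Y_b$, $\|Y_b\|\le Ct/u$, $\|r_b\|\le Ct$, and

$$[Y_b,H_0]=r_b-h_b .$$

Integrating (5) in $s$ gives

$$\|(e^{isH_0}h_ee^{-isH_0}-h_ee^{is\omega_e})P_\theta\|\le C|s|\,tu\sqrt{\theta+\Omega/u}.$$

Since $\omega_e\ge 2u$, it follows that

$$u\,\|(Y_e-h_e\omega_e^{-1})P_\theta\|+\|r_eP_\theta\|\le Ct\sqrt{\theta+\Omega/u}.\tag{7}$$

The operator $r_e$ changes $H_0$ by less than $u$, so it raises $K_{\rm loc}$ by less than $4u$. Thus $r_eP_{0.01}=P_{4.01}r_eP_{0.01}$, which has norm at most $Cte^{-c_1u/\Omega}$ by (6). As $1-P_{0.01}\le100K_{\rm loc}/u$, the operator $r_b$ satisfies (4).

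To keep the range finite, we give the bonds four colors. The color records, for each coordinate $z$ of the midpoint, whether $z+\frac12$ lies within distance 8 of $32\mathbb Z$. Each color is a union of well-separated squares of side at most 16. Let $Y^{(k)}$ be the sum of the $Y_b$ of color $k$, and let $U=e^{Y^{(4)}}\cdots e^{Y^{(1)}}$. This unitary has the stated symmetries and enlarges supports by at most 80. It changes any fixed local electronic operator by $O(t/u)$. We have exactly

$$U\Big(H_0+\sum_bh_b\Big)U^\dagger=H_0+\sum_bw_b,\qquad w_b=Uh_bU^\dagger-\int_0^1dv\,U_{b,v}(h_b-r_b)U_{b,v}^\dagger ,$$

where $U_{b,v}=e^{Y^{(4)}}\cdots e^{Y^{(k+1)}}e^{vY^{(k)}}$ and $k$ is the color of $b$. Only boundedly many generators act on each term, so Taylor's formula gives

$$w_b=r_b+w_b^{(2)}+O(t^3/u^2),\qquad w_b^{(2)}=\sum_{b'}\big[Y_{b'},(1-\zeta_{b'b})h_b+\zeta_{b'b}r_b\big].$$

Here $\zeta_{b'b}\in\{0,\frac12,1\}$, $\zeta_{bb}=\frac12$, and $\|w_b^{(2)}\|\le C\Delta$.

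Let $P=P_{t/u}$. For Hermitian $A$ we have $P[Y_{b'},A]P=-(Y_{b'}P)^\dagger AP+{\rm h.c.}$ By (7) we may replace $Y_{e'}P$ by $h_{e'}\omega_{e'}^{-1}P$ and drop $r_bP$. By (6), $Ph_{e'}^\dagger h_eP$ is exponentially small unless $e'=e$, and $h_e^\dagger h_e=t^2n_i(1-n_j)$. Therefore

$$\bar w_b=w_b^{(2)}+\sum_{e\in b}\frac{t^2n_i(1-n_j)}{\omega_e}$$

satisfies $\|P\bar w_bP\|\le\eta\Delta$ and $\|\bar w_b\|\le C\Delta$. Since $1-P\le K_{\rm loc}/t$, the rest of $\langle\psi,\bar w_b\psi\rangle$ is bounded by

$$C\Delta\|\psi\|\,\|(1-P)\psi\|\le C\sqrt{t/u}\,\langle\psi,(\Delta+K_{\rm loc})\psi\rangle .$$

So $\bar w_b$ satisfies (4). Finally, $U$ commutes with $\sum_i n_i$ and changes each exchange term by $O(Jt/u)$. ∎

We turn next to the classical energy (3). From now on energies are in units of $\Delta$.

**Lemma 2.** *For small $t/u$ we have $\Phi=\sum_j\phi_j+{\rm const}$, where $\phi_j$ depends on the holes within distance 2 of $j$. Each $\phi_j$ is either zero or at least $\kappa=\kappa(\nu)>0$, and vanishes on the patterns. If $\phi_j=0$ at all sites within distance 30 of a square of side at least 10, then the configuration in that square is a pattern.*

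*Proof.* Put $m_*=2$ for $p=3$ and $m_*=1$ for $p=5$. Define $\lambda$ by $\nu=(4+m_*)\lambda-m_*/(4+m_*)$, and let

$$\phi_j=\frac u{10}\sum_{|i-j|\le1}n_im_i+\lambda n_jm_j+(1-n_j)\Big[\lambda(m_j-m_*)+\frac{m_*}{4+m_*}-\sum_{i\sim j}\frac{n_i}{4-m_i+m_j}\Big].$$

The identity $\sum_jm_j=4\sum_jn_j$ shows that these terms add up to (3), up to a constant.

If the first sum is nonzero, then $\phi_j\ge u/10-3\ge1$. Otherwise $\phi_j=0$ on a hole, while on an electron

$$\phi_j=\lambda(m_j-m_*)+\frac{m_*}{4+m_*}-\frac{m_j}{4+m_j}.$$

The successive increments of $m/(4+m)$ are $\frac15,\frac2{15},\frac2{21},\frac1{14}$. The windows for $\nu$ correspond to $\frac2{21}<\lambda<\frac2{15}$ and $\frac2{15}<\lambda<\frac15$, respectively. So $\phi_j>0$ unless $m_j=m_*$. Thus the $\phi_j$ vanish when no two holes are adjacent and every electron touches exactly $m_*$ holes, and only then. The patterns have this property.

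Let $m_*=2$. If there were holes at $(\pm1,0)$, then $(0,0)$, $(0,1)$ and $(\pm1,1)$ would be electrons, and $(0,1)$ would touch at most one hole. The same applies to columns. So every electron has one horizontal and one vertical hole neighbor, and any three consecutive sites in a row or column contain exactly one hole. The configuration is therefore a periodically repeated $3\times3$ permutation matrix. These are the six patterns.

Let $m_*=1$. The five-site crosses centered on the holes then tile the region. Given a hole at the origin, the site $(1,1)$ requires a hole at $(2,1)$ or $(1,2)$, say $(2,1)$. Covering $(1,-1)$, $(-1,-1)$ and $(-1,1)$ in turn forces holes at $(1,-2)$, $(-2,-1)$ and $(-1,2)$. Each of these four holes has a similar star containing the origin, and so has the same chirality. Propagating gives the lattice $i_x-2i_y\equiv0\pmod 5$, whose crosses already cover all sites.

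Both arguments stay within the stated margin. ∎

We now come to the stability of these patterns. Divide the lattice into *cells* $x$ of side $\ell=512$, and take $L_0=30\ell$. Diagonal neighbors count as adjacent cells, and the *block* $[x]$ is $x+\{0,1\}^2$. Assign each oscillator to the cell containing the left or lower end of its bond. Share each $\phi_j$, each exchange term and each $\tilde w_b$ equally among the blocks containing the neighborhood in which it acts. Denoting the transformed Hamiltonian again by $H$, we have

$$H=\sum_x(K_x+\Phi_x+W_x),\qquad\pm W_x\le\varepsilon(1+K_{[x]}),\qquad\varepsilon=C(\eta+J).\tag{8}$$

The function $\Phi_x\ge0$ vanishes when the block carries a pattern. It is a bounded function plus a positive combination of products $n_in_j$ over adjacent sites. Cell translations and the reflection are symmetries. Since $\ell$ is prime to $p$, they permute the patterns transitively.

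A cell has *label* $q$ if its holes agree with pattern $q$. It is *good* if it and its eight neighbors have a common label, and *bad* otherwise. A *cluster* is a connected component of the bad cells.

By Lemma 2, the $5\times5$ square around a bad cell contains a block with $\Phi_x\ge\kappa/4$. All four cells of that block are bad and belong to the same cluster as the original cell. Each block serves at most 16 cells. Hence the blocks inside any union of clusters with $B$ cells in total satisfy

$$\sum\Phi_x\ge2\kappa_0B,\qquad\kappa_0=\kappa/128 .\tag{9}$$

We take $T>0$ and temporarily compress the transformed $H$ to finitely many levels per oscillator. This preserves (8), and all estimates will be uniform in the cutoff. Let $z={\rm Tr}\,e^{-\beta K_x}$, and let $\mathcal S$ denote entropy. All states below commute with fermion parity. Subadditivity and strong subadditivity [13] therefore apply, by ordering the sets involved consecutively in a Jordan–Wigner representation. We also use repeatedly that compressing a Hamiltonian to a subspace cannot increase its partition function.

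**Lemma 3.** *Consider $K+\Phi'+\sum_xW'_x$ on any finite set of cells, compressed to any set of hole configurations. Let $\Phi'$ be any function of the holes. Let $W_x'$ act on no oscillators outside $[x]$, with $\pm W'_x\le\varepsilon'(1+K_{[x]})$. If $\varepsilon'$ and $T$ are small, then $\langle K_x\rangle\le1$ for all $x$. Changing $k$ of the terms $W_x'$ within this class changes the free energy by at most $10\varepsilon'k$.*

*Proof.* Choose $x$ with maximal $\langle K_x\rangle$, and replace the oscillators of that cell by their free thermal state, whose energy is at most $CT$. The Gibbs variational principle and subadditivity give

$$\langle K_x\rangle-T\mathcal S_x^{\rm ph}+T\ln z\le8\varepsilon'(1+4\langle K_x\rangle+CT).$$

For one oscillator, truncated or not, ${\rm Tr}\,e^{-\beta\Omega a^\dagger a/2}\le2\,{\rm Tr}\,e^{-\beta\Omega a^\dagger a}$. The variational principle for $K_x/2$ therefore bounds the left side below by $\frac12\langle K_x\rangle-CT$. This proves the first claim.

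It follows that any admissible term has expectation at most $5\varepsilon'$ in absolute value. Using each of the two Gibbs states as a trial state for the other proves the second claim. ∎

For a finite planar set $V$ of cells, let $\partial V$ be the cells of $V$ adjacent to its complement. Let $H_V$ contain the $K_x$ with $x\in V$ and the block terms with $[x]\subset V$. Compress $H_V$ to configurations with label $q$ on $\partial V$, and extend these configurations by pattern $q$ outside $V$. Call the partition function $Z(V|q)$, and set

$$F(V|q)=-T\ln\big[Z(V|q)/z^{|V|}\big].$$

Oscillators on bonds leaving $V$ are free and cancel, so $F$ respects the reflection as well as the translations.

As in Pirogov–Sinai theory [8], the main task is to show that changing the boundary label costs only a small surface term. We prove the following statement by induction on $r$, with a fixed small $\sigma$:

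$$({\rm E}_r)\qquad|F(V|q)-F(V|q')|\le\sigma|\partial V|\quad\text{for all }q,q'\text{ and all }V\text{ within a square of side }r .$$

**Lemma 4.** *There is $\sigma>0$ such that the following holds for every $\tau\ge1$, provided $\varepsilon$ and $T$ are small enough depending on $\tau$. Assume $({\rm E}_r)$. Let $\Lambda$ be a square of side $r+1$ with boundary label $q$, or the torus if its side $L'=L/\ell$ is at most $r$. Then any connected set $A\subset\Lambda$ is entirely bad with probability at most $e^{-\tau|A|/2}$.*

*Proof.* Let $Z$ be the partition function of $\Lambda$, and let $D$ be the number of bad cells in $A$. We first show that

$${\rm Tr}\,e^{-\beta(H-\kappa_0D)}\le e^{\beta C(\sigma+\varepsilon+T)|A|}\,Z .\tag{10}$$

For a hole configuration $n$, let $G$ be the union of $A$ with all clusters that meet it or are adjacent to it. On the torus, if this set has more than $L'/4$ cells, add a fixed row and column through $A$, together with all clusters that meet them or are adjacent to them. In every case $G$ is connected and all cells bordering it are good. If $G$ contains $B$ bad cells, then

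$$D\le B,\qquad|G|\le9(|A|+B).$$

Let $\Gamma(n)$ consist of $G$ and the restriction of $n$ to cells within distance 2 of $G$. Any configuration with the same restriction has the same $\Gamma$. Let $\Pi_\Gamma$ be the projection on these configurations.

If $W_x$ connects $n$ and $n'$ with $\Gamma(n)\ne\Gamma(n')$, then $[x]$ is *near*, meaning within distance 2 of, both $G(n)$ and $G(n')$. For components $\psi_n$ of a vector $\psi$, (8) gives

$$|\langle\psi_n,W_x\psi_{n'}\rangle|\le\tfrac\varepsilon2\big[\langle\psi_n,(1+K_{[x]})\psi_n\rangle+\langle\psi_{n'},(1+K_{[x]})\psi_{n'}\rangle\big].$$

For given $n$ and $x$ there are at most $2^{4\ell^2}$ such $n'$. Hence

$$H-\kappa_0D\ \ge\ \bigoplus_\Gamma\Pi_\Gamma\Big[H-\kappa_0D-C\varepsilon\sum_{x\ {\rm near}\ G}(1+K_{[x]})\Big]\Pi_\Gamma .$$

Let $Z_\Gamma$ be the partition function of one summand. By Lemma 3 we may drop the last sum, and all $W_x$ whose blocks meet $G$, at a cost $C\varepsilon|G|$ in free energy. By (9), the $\Phi_x$ whose blocks meet $G$ add up to at least $2\kappa_0B$. The remaining terms decouple over the components of the complement of $G$.

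Let $V_0$ be the exterior component, which is absent if the row and column were added. The other components $V_1,V_2,\dots$ are planar and fit in squares of side $r$. In the plane, when $G$ is connected, the cells of any one complementary component that border $G$ form a connected set [14]. On the torus we apply this after lifting to the plane. Since these cells are good, they have a common label $q_i$. If $V_0$ is absent, choose $q_0$ arbitrarily. If $\Lambda$ is a square and $G$ meets $\partial\Lambda$, then $q_0=q$.

Let $Z_0$ be the partition function of $V_0\cap\Lambda$, with label $q_0$ next to $G$ and with the boundary condition of $\Lambda$. Relaxing all other constraints outside $G$ gives

$$Z_\Gamma\le e^{-\beta\kappa_0B+\beta C\varepsilon|G|}\,(2^{\ell^2}z)^{|G|}\,Z_0\prod_{i\ge1}Z(V_i|q_i).$$

Conversely, compress $H$ to configurations with label $q_0$ on $G$ and on all cells bordering it. The $\Phi_x$ whose blocks meet $G$ then vanish, and Lemma 3 gives

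$$Z\ge e^{-\beta C\varepsilon|G|}\,z^{|G|}\,Z_0\prod_{i\ge1}Z(V_i|q_0).$$

Since $\sum_i|\partial V_i|\le8|G|$, assumption $({\rm E}_r)$ yields

$$Z_\Gamma/Z\le\exp\{-\beta\kappa_0B+\beta C(\sigma+\varepsilon+T)|G|\}.$$

The number of $\Gamma$ with $|G|=k$ is at most $C^k$. By enlarging the coefficient of $T$, we can extract a factor from this bound whose sum over $\Gamma$ is at most 1. Now use $|G|\le9(|A|+B)$. For small $\sigma+\varepsilon+T$ the coefficient of $B$ is negative, and (10) follows.

It remains to convert (10) into an equal-time bound that is uniform as $T\to0$. Put $s=\tau/\kappa_0$, and take $T$ so small that $s<\beta$. Hölder's inequality for Schatten norms gives

$${\rm Tr}(e^{\tau D}e^{-\beta H})\le\|e^{\tau D}e^{-sH}\|_{\beta/s}\,Z^{1-s/\beta}.$$

The operator $e^{\tau D}e^{-sH}$ is the time-ordered exponential of $-(H_v-\kappa_0D)$ over $0\le v\le s$, where $H_v=e^{v\kappa_0D}He^{-v\kappa_0D}$. Approximate it by a product of exponentials, and apply Hölder's inequality again. To each factor apply $\|e^X\|\le\|e^{{\rm Re}X}\|$, where ${\rm Re}X=(X+X^\dagger)/2$. This holds for every unitarily invariant norm [15]. We obtain

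$$\langle e^{\tau D}\rangle\le\max_{0\le v\le s}\Big[Z^{-1}\,{\rm Tr}\,e^{-\beta({\rm Re}H_v-\kappa_0D)}\Big]^{s/\beta}.$$

The operator ${\rm Re}H_v$ differs from $H$ in at most $16|A|$ terms $W_x$. A block affects the goodness of at most 16 cells, so these terms satisfy the hypothesis of Lemma 3 with $\varepsilon'=e^{16\tau}\varepsilon$. Together with (10), this gives

$$\langle e^{\tau D}\rangle\le\exp\big[C\tau(\sigma+T+e^{16\tau}\varepsilon)|A|\big].$$

Fix $\sigma$, independently of $\tau$, so that $C\sigma\le\frac14$. For small $\varepsilon$ and $T$ the exponent is at most $\tau|A|/2$. Markov's inequality completes the proof. ∎

The usual Peierls counting now applies. At most $C^k$ connected sets of $k$ cells contain or surround a given cell. In a square, a cell that no cluster contains or surrounds is joined to the exterior by good cells. So for large $\tau$, every cell $x$ satisfies

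$${\rm Prob}(x\text{ is not good with label }q)\le Ce^{-\tau/2}.\tag{11}$$

On the torus, two cells are joined by good cells unless a cluster contains or surrounds one of them, or some cluster has more than $L'/4$ cells. The last event has probability at most $L'^2\sum_{k>L'/4}(Ce^{-\tau/2})^k$. Hence, for any two cells $x$ and $y$, and uniformly in $L$,

$${\rm Prob}(x,y\text{ are not good with a common label})\le Ce^{-\tau/2}.\tag{12}$$

The next lemma closes the induction.

**Lemma 5.** *Let $r\ge10$, and suppose that (11) holds in squares of side $r$ for every $q$. Then $({\rm E}_r)$ holds with $\sigma$ replaced by $C\delta_0$, where $\delta_0=e^{-\tau/2}+\varepsilon+T$.*

*Proof.* Fix $q$ and consider the Gibbs state of $Q=[0,r)^2$. Order the cells, and let $s_x$ be the conditional entropy of cell $x$ given the earlier cells. Put

$$g_x=\langle K_x+\Phi_x+W_x\rangle-Ts_x+T\ln z,\qquad g(V)=\sum_{x\in V}g_x,$$

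omitting blocks not contained in $Q$. Then $g(Q)=F(Q|q)$. Strong subadditivity gives $\sum_{x\in V}s_x\le\mathcal S(V)$.

For $V\subset Q$, let $\partial'V$ be the cells of $V$ adjacent to $Q\setminus V$. We build a trial state for $F(V|q)$ by restricting the Gibbs state to $V$ and then resetting some sites to pattern $q$, with spins up. We reset all sites in $\partial'V$, and those neighboring sites in $V$ that carry an electron in pattern $q$. The effects are as follows.

- The entropy falls by at most $C|\partial'V|$.
- The phonon energies do not change, so each altered or omitted $W_x$ costs $O(\varepsilon)$ by Lemma 3.
- The omitted $\Phi_x$ are nonnegative.
- No adjacent pair of holes is created, so each $\Phi_x$ rises by at most $C$. It can change only if one of its cells did not have label $q$, which has probability at most $Ce^{-\tau/2}$.

Only $O(|\partial'V|)$ blocks are affected. Therefore

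$$F(V|q)\le g(V)+C\delta_0|\partial'V| .$$

The same bound holds for $Q\setminus V$, and $|\partial'(Q\setminus V)|\le8|\partial'V|$. Imposing label $q$ on both sides of the cut and applying Lemma 3 gives

$$g(Q)\le F(V|q)+F(Q\setminus V|q)+C\varepsilon|\partial'V| .$$

Combining the three inequalities, we find

$$F(V|q)=g(V)+O(\delta_0|\partial V|).\tag{13}$$

A single cell has $F=O(T)$, so in particular $g_x=O(\delta_0)$.

Let $k=\lfloor r/2\rfloor$ and $Q'=[0,k)^2$. Take $V\subset Q'$ and $a\in Q'$, so that $V+a\subset Q$. Write $a=a'+a''$ with $a'\in p\mathbb Z^2$ and $a''\in[0,p)^2$. Translation by $a'$ preserves $q$, and translation by $a''$ changes $V+a'$ in at most $C|\partial V|$ cells. Thus (13) gives

$$F(V|q)=g(V+a)+O(\delta_0|\partial V|).\tag{14}$$

Average (14) over $a\in Q'$. The average of $g(V+a)$ is $k^{-2}\sum_{x\in V}g(Q'+x)$, and by (14) itself $g(Q'+x)=F(Q'|q)+O(\delta_0k)$. Every row that meets $V$ contains a cell of $\partial V$, so $|V|\le k|\partial V|$. Hence

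$$F(V|q)=|V|\,k^{-2}F(Q'|q)+O(\delta_0|\partial V|).$$

By (13) and (14), $F(Q'+a|q)=F(Q'|q)+O(\delta_0k)$. Since $k\ge p$, translation symmetry shows that all labels of one orientation give the same $F(Q'|q)$ up to $O(\delta_0k)$. The reflection of $Q'$ exchanges the two orientations. So there is a number $f_r$, independent of $q$, such that

$$F(V|q)=f_r|V|+O(\delta_0|\partial V|)\tag{15}$$

for all $q$ and all $V$ within any square of side $k$.

Finally, cut a general $V\subset Q$ into at most nine such pieces, using two horizontal and two vertical lines. Each row or column contains at most $|\partial V|$ cells of $V$, so the boundaries of the pieces total at most $C|\partial V|$. Since $g$ is additive, (13) extends (15) to $V$. This proves the lemma. ∎

We can now complete the proof of the theorem.

*Proof of (i).* Lemma 3 and $\Phi_x\ge0$ bound $F(V|q)$ from below, and the pure pattern bounds it from above. This gives $|F(V|q)|\le C(\varepsilon+T)|V|$, so $({\rm E}_{10})$ holds for small $\varepsilon$ and $T$.

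Take $\sigma$ from Lemma 4. Choose $\tau$ large, and then $\varepsilon$ and $T$ small, so that $C\delta_0\le\sigma$ in Lemma 5. Lemmas 4 and 5 then give $({\rm E}_r)\Rightarrow({\rm E}_{r+1})$. Thus $({\rm E}_r)$ holds for all $r$, and (12) holds on every torus.

By symmetry and (12), a given cell has each label with probability $1/(2p)+O(e^{-\tau/2})$. Any $k$ cells share a label except with probability $Cke^{-\tau/2}$. This proves the bound in (i) for the transformed and truncated Hamiltonian, with error $Cke^{-\tau/2}$.

We remove the cutoff at fixed $L$ and $T$. The truncated free energy converges to the full one by the min–max principle, because $H-K$ is bounded. Their difference is $T$ times the relative entropy of the two Gibbs states, so the states converge in trace norm. Undoing $U$ costs $Ckt/u$. Taking $\tau$ large and $c$ small gives (i) for $T>0$. The limit $T\to0$ at fixed $L$ gives the ground state. ∎

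*Proof of (ii).* We use the same transformed and truncated Hamiltonian, and remove the cutoff and $U$ as above. In a stripe pattern the $2N/3$ electrons form zigzag chains. The infinite Heisenberg chain with bond terms $\mathbf S\cdot\mathbf S'-\frac14\le0$ has ground-state energy $-\ln2$ per site [16]. An open chain of $k$ sites therefore has ground-state energy between $-k\ln2$ and $-(k-1)\ln2$. The lower bound follows by joining copies of the open chain, and the upper bound by restricting a translation-invariant ground state.

Use as a trial state one stripe pattern, with its chains in their ground states and with free thermal phonons. We have $\Phi_x\ge0$, the electronic entropy is at most $N\ln3$, and $\langle\tilde w_b\rangle=O(\eta)$ in both states by Lemma 3. The variational principle gives

$$\langle M\rangle/N\le-\tfrac23\ln2+C(\eta+T)/J+C/L .$$

For the converse, fix any hole configuration. Delete the bonds that touch bad cells and the vertical bonds that cross one horizontal line. The remaining exchange bonds form open chains. Hence

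$$M\ge-\ln2\sum_i(1-n_i)-C\,\#\{\text{bad cells}\}-CL .$$

By (12) and (i), $\langle M\rangle/N\ge-\frac23\ln2-Ce^{-\tau/2}-C/L$.

In the Gibbs state of (1) all $2N$ bonds are equivalent. By (i), $\langle(1-n_i)(1-n_j)\rangle$ is arbitrarily close to $\frac13$. The two bounds on $\langle M\rangle$ therefore give (ii), after decreasing $c$ if necessary. ∎

The mechanism behind these results is visible in (3). Two adjacent holes push their common oxygen in opposite directions, which produces the repulsion $u$. A self-trapped hole also gains energy by hopping virtually to a neighboring site, and gains less when other holes have already distorted the oxygens around that site. Since the gain $m/(4+m)$ is concave, every electron prefers to touch the same number of holes. Two holes per electron force stripes, and one hole per electron forces the chiral crystal. The ordering wave vectors lie away from $(\pi,\pi)$, among the modes that the one- and two-mode approximations discard. The stripes enhance the spin correlations by leaving each spin only two partners.

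Our constants are not optimized. The condition $J\ll t^2/u$ corresponds to a Hubbard repulsion much larger than the polaron energy, and it excludes the value $J=0.3t$ used in Ref. [2]. The doping is set by a chemical potential, and we make no claim about magnetic long-range order. Within this regime, the self-localization and stronger spin correlations seen on small clusters persist on arbitrarily large lattices, and the dynamic breathing modes do stabilize a stripe phase.

---

[1] A. Dobry, A. Greco, S. Koval and J. Riera, Phys. Rev. B **52**, 13722 (1995).

[2] D. Poilblanc, T. Sakai, D. J. Scalapino and W. Hanke, arXiv:cond-mat/9511125.

[3] J. Riera and A. Moreo, arXiv:cond-mat/0510042.

[4] Y. Yildirim and A. Moreo, arXiv:cond-mat/0503292. For polaronic stripes in nickelates, see J. Zaanen and P. B. Littlewood, Phys. Rev. B **50**, 7222 (1994).

[5] A. Ghosh and S. Yarlagadda, arXiv:1610.01447.

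[6] T. Miyao, arXiv:1601.00765 and arXiv:2303.05667.

[7] T. Kennedy, Rev. Math. Phys. **6**, 901 (1994); C. Gruber and D. Ueltschi, arXiv:math-ph/0502041.

[8] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996) and arXiv:math-ph/9809007, which also develops local unitary perturbation theory. For intermediate temperatures, see J. Fröhlich, L. Rey-Bellet and D. Ueltschi, arXiv:math-ph/0012011.

[9] C. Yin and A. Lucas, arXiv:2603.13212.

[10] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[11] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[13] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[14] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013). The result applies because the cycles of our adjacency graph are generated by triangles.

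[15] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.

[16] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938); C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).
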